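\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{latexsym,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}

\begin{document}

\title{Conference graphs of new orders, and the energy of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov and Yuan proved that the energies of a graph of order $n\geq7$ and of its complement add up to at most $(n-1)(1+\sqrt{n})$, and that only conference graphs attain this bound. For which $n$ such graphs exist is a much older question. We construct conference graphs of order $du^{4}$ for every odd $u$ and every
\[
d\in\{5,\,13,\,17,\,45,\,117,\,153\}.
\]
In particular, there are symmetric conference matrices of orders $118$ and $154$, two of the three smallest admissible orders that the earlier constructions miss.

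The graphs come from a product theorem for conference matrices that can be split into four parts in a suitable way. The proofs are explicit and need no computer.

The last section extends Mathon's construction of conference graphs of order $q^{2}(q+2)$, gives an example of order $833$, and raises two problems.
\end{abstract}

\section{Introduction and main results}

The \emph{energy} $\Vert G\Vert_{\ast}$ of a graph $G$ is the sum of the singular values of its adjacency matrix. Zhou and Gutman \cite{ZhGu07} raised the following question:\medskip

\emph{How large can $\Vert G\Vert_{\ast}+\Vert\overline{G}\Vert_{\ast}$ be for a graph $G$ of order $n$?}\medskip

Write $\mathcal{E}(n)$ for this maximum. Nikiforov and Yuan \cite{NiYu13} proved that if $n\geq7$, then
\begin{equation}
\mathcal{E}(n)\leq(n-1)(1+\sqrt{n}), \label{NY}
\end{equation}
and that a graph attains the bound exactly when it is a \emph{conference graph}, that is, a strongly regular graph with parameters
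\[
\left(n,\,(n-1)/2,\,(n-5)/4,\,(n-1)/4\right).
\]
Their theorem therefore determines $\mathcal{E}(n)$ just for those $n$ for which a conference graph exists. Such a graph exists if and only if there is a symmetric conference matrix of order $n+1$, so we are led to a classical problem of design theory.

It is necessary that $n\equiv1\pmod4$ and that $n$ be a sum of two squares \cite{Bel50,vLSe66}; call such $n$ \emph{admissible}. No other obstruction is known, but there are few constructions; see \cite{BrVM22} for background.

Paley \cite{Pal33} settled the admissible prime powers. Turyn \cite{Tur71} showed that every power of a conference order is a conference order, as is every even power of $h-1$ when there is a skew Hadamard matrix of order $h$. Mathon \cite{Mat78} obtained $n=q^{2}(q+2)$ when $q\equiv3\pmod4$ is a prime power and $q+2$ is a conference order. Seberry and Whiteman \cite{SeWh88} derived from his method the orders $5\cdot9^{2t+1}$. Polhill \cite{Pol10} constructed the square orders $u^{4}$ and $9u^{4}$ for all odd $u>1$. Finally, the single orders $65$ and $85$ were settled by Gritsenko \cite{Gri21} and Verma \cite{Ver26}. The smallest admissible orders not covered by these results are
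\[
117,\quad145,\quad153,
\]
and we know of no earlier construction for any of them.

Our main result settles two of these three cases and places them in infinite families.

\begin{theorem}
\label{mth}If $d\in\{5,13,17\}$ and $u$ is an odd positive integer, then there exist conference graphs of orders $du^{4}$ and $9du^{4}$.
\end{theorem}

None of these orders is a square, and there is no restriction on the prime factors of $u$.

\begin{corollary}
\label{cor}If $n\geq7$ is one of the orders in Theorem \ref{mth}, then $\mathcal{E}(n)=(n-1)(1+\sqrt{n})$, and there is a symmetric conference matrix of order $n+1$. In particular,
\[
\mathcal{E}(117)=116\,(1+3\sqrt{13}),\qquad\mathcal{E}(153)=152\,(1+3\sqrt{17}),
\]
and there are symmetric conference matrices of orders $118$ and $154$.
\end{corollary}

We obtain Theorem \ref{mth} from two statements about matrices. Throughout, $I$, $J$ and $\mathbf{j}$ denote the identity matrix, the all ones matrix and the all ones vector of the appropriate size.

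A \emph{core} of order $n$ is a symmetric $n\times n$ matrix $C$ with zero diagonal and entries $\pm1$ elsewhere, such that
\[
C^{2}=nI-J.
\]
This equation forces $C\mathbf{j}=0$. Hence, for $n>1$, the matrix $(J-I+C)/2$ is the adjacency matrix of a regular graph of degree $(n-1)/2$ whose other eigenvalues are $(-1\pm\sqrt{n})/2$, that is, of a conference graph. Bordering $C$ with a row and a column of ones, with $0$ in the corner, gives a symmetric conference matrix. If $p\equiv1\pmod4$ is a prime power and $\chi$ is the quadratic character of $\mathbb{F}_{p}$, then $C_{xy}=\chi(x-y)$ defines the \emph{Paley core}.

Let $C$ be a core indexed by a set $\Omega$ of size $n$. A \emph{splitting} of $C$ is a symmetric matrix $M$ indexed by $\Omega\times\{0,1,2,3\}$ such that
\[
M^{2}=nI
\]
and the $4\times4$ blocks $M_{xy}$, $x,y\in\Omega$, have the following form:
\begin{itemize}
\item $M_{xx}=\operatorname{diag}(1,-1,1,-1)$;
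\item if $x\neq y$, then $M_{xy}$ has exactly one nonzero entry, and this entry is $2C_{xy}$.
\end{itemize}

A splitting allows us to multiply the order of a core, and the product again has a splitting.

\begin{theorem}
\label{th1}Let $v=9$, or let $v=q^{4}$ for an odd prime power $q$. If some core of order $n$ has a splitting, then some core of order $nv$ has a splitting.
\end{theorem}

\begin{theorem}
\label{th2}The Paley cores of orders $5$, $13$ and $17$ have splittings.
\end{theorem}

Several ingredients of the proofs have earlier sources. Mathon \cite{Mat78} introduced the idea of replacing the entries of a core by $\pm1$ blocks whose ranges are orthogonal apart from the constants; Seberry and Whiteman \cite{SeWh88} recast it in terms of matrices. Their cores are split into single edges, which ties the order of the core to the number of available blocks. A splitting may have larger pieces, and this is what brings in $13$ and $17$.

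The blocks of size $q^{4}$ that we use are versions of the Hadamard difference set constructions of Xia \cite{Xia92}, Wilson and Xiang \cite{WiXi97}, and Chen \cite{Che97}. We need an additional symmetry, so we construct them from scratch. The product itself is in the spirit of those of Turyn \cite{Tur84} and Polhill \cite{Pol10}. Indeed, applying Theorem \ref{th1} to the core of order $1$ recovers Polhill's orders.

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{mth}}

The proof of Theorem \ref{th1} has two steps. We first construct certain functions on a group of order $v$, and then substitute their matrices into a splitting.

Let $V$ be an abelian group of order $v=m^{2}$. For a real function $h$ on $V$ and a character $\psi$ of $V$, set
\[
\widehat{h}(\psi)=\sum_{\alpha\in V}h(\alpha)\psi(\alpha).
\]
A \emph{tetrad} on $V$ consists of an automorphism $g$ of $V$ and two even functions $a,b:V\rightarrow\{0,1,-1\}$ such that the functions
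\[
a_{k}=a\circ g^{k},\qquad b_{k}=b\circ g^{k}
\]
satisfy the following conditions:
\begin{enumerate}
\item[(i)] $a_{2}=-a_{0}$, $\ b_{2}=b_{0}$, $\ b(0)=1$, and $\sum_{\alpha}b(\alpha)=\pm m$;
\item[(ii)] for every $\alpha\neq0$ there is $k\in\{0,1\}$ with
\[
|b_{k}(\alpha)|=|a_{k+1}(\alpha)|=1,\qquad b_{k+1}(\alpha)=a_{k}(\alpha)=0;
\]
\item[(iii)] for every nontrivial character $\psi$ there is $k\in\{0,1\}$ with
\[
|\widehat{a}_{k}(\psi)|=|\widehat{b}_{k}(\psi)|=m,\qquad\widehat{a}_{k+1}(\psi)=\widehat{b}_{k+1}(\psi)=0.
\]
\end{enumerate}
By (i), the subscripts can be read modulo $4$, and $a(0)=\sum_{\alpha}a(\alpha)=0$. By (i) and (ii), exactly one of $a$ and $b$ is nonzero at each point of $V$. The transforms in (iii) are real, since the functions are even.

\begin{lemma}
\label{tet}There is a tetrad on a group of order $9$, and on a group of order $q^{4}$ for every odd prime power $q$.
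\end{lemma}

\begin{proof}
Write $1_{L}$ for the indicator function of a set $L$.

First let $V=\mathbb{F}_{9}$, and let $g$ be multiplication by a primitive element. The subgroups of order $3$ are $L_{k}=g^{-k}\mathbb{F}_{3}$, with $k$ taken modulo $4$. Set
\[
a=1_{L_{0}}-1_{L_{2}},\qquad b=1_{L_{0}}+1_{L_{2}}-1.
\]
Then $a_{k}=1_{L_{k}}-1_{L_{k+2}}$ and $b_{k}=1_{L_{k}}+1_{L_{k+2}}-1$. Condition (i) holds, with $\sum b(\alpha)=-3$. Every nonzero element lies in exactly one $L_{k}$, which gives (ii). Every nontrivial character is trivial on exactly one $L_{k}$, which gives (iii).

Now let $m=q^{2}$ and $V=\mathbb{F}_{m}^{2}$. Let $\eta$ be the quadratic character of $\mathbb{F}_{m}$ and let $\theta$ be a nontrivial additive character. Note that $\eta=1$ on $\mathbb{F}_{q}^{\ast}$. In particular $\eta(-1)=1$, so the Gauss sum $\Gamma=\sum_{\lambda}\eta(\lambda)\theta(\lambda)$ equals $\pm q$.

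Put $[\alpha,\xi]=\alpha_{1}\xi_{2}-\alpha_{2}\xi_{1}$, and identify $\xi\in V$ with the character $\alpha\mapsto\theta([\alpha,\xi])$. A \emph{line} will mean a one-dimensional $\mathbb{F}_{m}$-subspace of $V$. For every line $L$ we have
\begin{equation}
\widehat{1_{L}}=m\,1_{L}. \label{line}
\end{equation}

Call a function $h$ on $V$ \emph{homogeneous} if $h(\lambda\alpha)=\eta(\lambda)h(\alpha)$ for all $\lambda\in\mathbb{F}_{m}$ and $\alpha\in V$. Such a function is even, and $\widehat{h}$ is homogeneous too. Summing over each line separately, we get
\begin{equation}
\widehat{h}(\xi)=\Gamma\sum_{\rho}h(\rho)\,\eta([\rho,\xi]), \label{hom}
\end{equation}
where $\rho$ runs over $(1,0)$ and the vectors $(s,1)$, $s\in\mathbb{F}_{m}$.

Let $\phi:\mathbb{F}_{m}\rightarrow\{1,-1\}$ equal $1$ on $(q+1)/2$ of the additive cosets of $\mathbb{F}_{q}$, and $-1$ on the other cosets. The sum of $\eta$ over $\mathbb{F}_{q}$ is $q-1$. Its sum over any other coset is $-1$, because $\mathbb{F}_{q}^{\ast}$ permutes these $q-1$ cosets transitively and the total sum of $\eta$ is $0$. Hence
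\[
\sum_{s}\phi(s)=q,\qquad\sum_{s}\phi(s)\eta(s-r)=(q-1)\phi(r)-\left(1-\phi(r)\right)=q\phi(r)-1.
\]
Define a homogeneous function $e$ by $e(1,0)=1$ and $e(s,1)=\phi(s)$. By (\ref{hom}), we have $\widehat{e}(1,0)=\Gamma q$ and $\widehat{e}(r,1)=\Gamma q\,\phi(r)$. Therefore
\[
\widehat{e}=\kappa e,\qquad\text{where }\kappa=\Gamma q=\pm m.
\]

Fix a nonsquare $\nu\in\mathbb{F}_{m}$, and set
\[
g(\alpha_{1},\alpha_{2})=(\nu\alpha_{2},\alpha_{1}),\qquad e^{\prime}=e\circ g.
\]
Since $g^{2}$ is multiplication by $\nu$, we have $e^{\prime}\circ g=-e$. Since $\det g=-\nu$ is a nonsquare,
\[
\widehat{e^{\prime}}(\xi)=\widehat{e}\left(g\xi/\det g\right)=-\widehat{e}(g\xi)=-\kappa e^{\prime}(\xi).
\]
Now set $a=(e+e^{\prime})/2$. Then $a_{1}=(e^{\prime}-e)/2$, $a_{2}=-a_{0}$, and
\begin{equation}
\widehat{a}_{0}=-\kappa a_{1},\qquad\widehat{a}_{1}=-\kappa a_{0}. \label{ahat}
\end{equation}

The functions $e$ and $e^{\prime}$ are homogeneous and take the values $\pm1$ off the origin. So the lines fall into two classes $\mathcal{L}_{0}$ and $\mathcal{L}_{1}$ such that, off the origin, $a_{k}=\pm1$ on the lines of $\mathcal{L}_{k}$ and $a_{k}=0$ on the other lines. The map $g$ interchanges the two classes, so each has $(q^{2}+1)/2$ members. This number is odd, and we can choose signs $\varepsilon_{L}=\pm1$, $L\in\mathcal{L}_{1}$, whose sum is $1$. Set
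\[
b=\sum_{L\in\mathcal{L}_{1}}\varepsilon_{L}1_{L}.
\]
Then $b$ is even, $b_{2}=b_{0}$, $b(0)=1$ and $\sum b(\alpha)=m$, so (i) holds. Off the origin, $b_{0}$ has the same support as $a_{1}$, and $b_{1}$ has the same support as $a_{0}$. This gives (ii). Finally, (\ref{line}) shows that $\widehat{b}_{k}=mb_{k}$, which together with (\ref{ahat}) gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{tet}, there is a tetrad $(g,a,b)$ on a group $V$ of order $v=m^{2}$. Define symmetric matrices $A$, $B$ and $F$, indexed by $V$, by
\[
A_{\alpha\beta}=a(\alpha-\beta),\qquad B_{\alpha\beta}=b(\alpha-\beta),\qquad F=A+B-\frac{\sigma}{v}J,
\]
where $\sigma=\sum b(\alpha)=\pm m$. Note that $FJ=JF=0$.

For $k=0,1,2,3$, let $P_{k}$ be the permutation matrix that sends the basis vector indexed by $\alpha$ to the one indexed by $g^{k}\alpha$. Below, indices are always reduced modulo $4$ to the set $\{0,1,2,3\}$. Put
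\[
A_{k}=P_{k}^{T}AP_{k},\qquad B_{k}=P_{k}^{T}BP_{k},\qquad F_{k}=P_{k}^{T}FP_{k}.
\]
The characters of $V$ are common eigenvectors of these matrices, and the eigenvalues of $A_{k}$ and $B_{k}$ are the values of $\widehat{a}_{k}$ and $\widehat{b}_{k}$. Thus (i) and (iii) give
\begin{equation}
B_{k}A_{k-1}=A_{k-1}B_{k}=0,\qquad B_{k}^{2}+A_{k-1}^{2}=vI. \label{AB}
\end{equation}
For a nontrivial character $\psi$, take $k$ as in (iii). The four numbers $\widehat{a}_{l}(\psi)+\widehat{b}_{l}(\psi)$ are $\widehat{b}_{k}(\psi)\pm\widehat{a}_{k}(\psi)$ and two zeros. So one of them is $\pm2m$ and the others vanish. Hence
\begin{equation}
F_{k}F_{l}=0\quad(k\neq l),\qquad\sum_{k}F_{k}^{2}=4(vI-J). \label{FF}
\end{equation}

Let $C$ be a core of order $n$, indexed by $\Omega$, and let $M$ be a splitting of $C$. Write $M^{kl}$ for the $n\times n$ matrix whose $(x,y)$ entry is the $(k,l)$ entry of $M_{xy}$. Then
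\begin{equation}
(M^{kl})^{T}=M^{lk},\qquad\sum_{l}M^{kl}M^{lr}=n\delta_{kr}I,\qquad C=\frac{1}{2}\sum_{k,l}M^{kl}. \label{MM}
\end{equation}
Define a matrix $N$, indexed by $(\Omega\times V)\times\{0,1,2,3\}$, and a matrix $D$, indexed by $\Omega\times V$, by
\begin{equation}
N^{kl}=M^{kl}\otimes P_{k}^{T}BP_{l}+M^{k-1,\,l-1}\otimes P_{k-1}^{T}AP_{l-1},\qquad D=\frac{1}{2}\sum_{k,l}N^{kl}. \label{def}
\end{equation}
Both are symmetric. We shall show that $D$ is a core and that $N$ is a splitting of $D$.

We begin with the $4\times4$ block of $N$ in position $((x,\alpha),(y,\beta))$. Suppose that $x\neq y$. Let $(k,l)$ be the position of the nonzero entry of $M_{xy}$, and set $\gamma=g^{k}\alpha-g^{l}\beta$. The block has $2C_{xy}b(\gamma)$ in position $(k,l)$, has $2C_{xy}a(\gamma)$ in position $(k+1,l+1)$, and is zero elsewhere. Exactly one of these two entries is nonzero, and it equals $\pm2$.

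Suppose that $x=y$, and set $\gamma=\alpha-\beta$. Now the block is diagonal, and its $(l,l)$ entry is
\[
(-1)^{l}\left(b_{l}(\gamma)-a_{l-1}(\gamma)\right).
\]
If $\gamma=0$, this is $(-1)^{l}$, as required. If $\gamma\neq0$, take $k$ as in (ii). The entries with $l=k\pm1$ vanish. Up to sign, the other two are $b_{k}(\gamma)+a_{k+1}(\gamma)$ and $b_{k}(\gamma)-a_{k+1}(\gamma)$, so one of them is $\pm2$ and the other is $0$.

It follows that $D$ has zero diagonal and entries $\pm1$ elsewhere, and that the blocks of $N$ have the form required of a splitting of $D$.

Next we square $N$. By (\ref{AB}),
\[
BP_{l}P_{l-1}^{T}A=P_{l}\,B_{l}A_{l-1}\,P_{l-1}^{T}=0,
\]
and the transpose of this product vanishes as well. So the mixed terms in $N^{kl}N^{lr}$ are zero, and (\ref{MM}) and (\ref{AB}) give
\[
\sum_{l}N^{kl}N^{lr}=n\delta_{kr}\,I\otimes\left(B_{k}^{2}+A_{k-1}^{2}\right)=nv\,\delta_{kr}I.
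\]
That is, $N^{2}=nvI$.

Finally we square $D$. By (\ref{def}) and (\ref{MM}),
\[
D=\frac{1}{2}\sum_{k,l}M^{kl}\otimes P_{k}^{T}(A+B)P_{l}=\frac{\sigma}{v}\,C\otimes J+\frac{1}{2}\sum_{k,l}M^{kl}\otimes P_{k}^{T}FP_{l}.
\]
The two terms on the right annihilate each other, since $FJ=JF=0$. By (\ref{FF}), the product $FP_{l}P_{s}^{T}F=P_{l}F_{l}F_{s}P_{s}^{T}$ is zero unless $l=s$. Therefore
\begin{align*}
D^{2}&=C^{2}\otimes J+\frac{1}{4}\sum_{k,r}\Big(\sum_{l}M^{kl}M^{lr}\Big)\otimes P_{k}^{T}F^{2}P_{r}\\
&=C^{2}\otimes J+\frac{n}{4}\,I\otimes\sum_{k}F_{k}^{2}\\
&=(nI-J)\otimes J+nI\otimes(vI-J)=nvI-J\otimes J.
\end{align*}
Thus $D$ is a core of order $nv$, and $N$ is a splitting of it.
\end{proof}

The following notion is used in the next proof and again in Section \ref{FE}. Let $X=(X_{ij})_{i,j=1}^{t}$ be a $(0,\pm1)$-matrix with blocks of size $n\times n$. We say that $X$ \emph{unfolds} a core $C$ of order $n$ if
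\[
C=\sum_{i,j}\left(X_{ij}+X_{ij}^{T}\right)
\]
and the $2t^{2}$ matrices $X_{ij}$, $X_{ij}^{T}$ have pairwise disjoint supports.\bigskip

\begin{proof}[Proof of Theorem \ref{th2}]
If $X$ unfolds $C$ with $t=2$, and $XX^{T}=\frac{n-1}{4}I$, then
\[
\begin{pmatrix}
I&2X\\
2X^{T}&-I
\end{pmatrix}
\]
squares to $nI$. It is a splitting of $C$ once its four block rows and columns are numbered $0,2,1,3$.

For $n=5$ and $n=17$, let $z$ be the cyclic shift matrix of order $n$, so that $z^{T}=z^{-1}$ and $C=\sum_{d}\chi(d)z^{d}$. For $n=5$ we take $X=\operatorname{diag}(z,-z^{2})$. For $n=17$ the values $\chi(1),\ldots,\chi(8)$ are
\[
+,\ +,\ -,\ +,\ -,\ -,\ -,\ +,
\]
so $C$ is unfolded by
\[
X=\begin{pmatrix}
z-z^{3}&-z^{5}-z^{7}\\
z^{2}+z^{4}&z^{8}-z^{6}
\end{pmatrix}.
\]
Each diagonal block of $XX^{T}$ equals
\[
(I-z^{2})(I-z^{-2})+(I+z^{2})(I+z^{-2})=4I.
\]
The upper right block equals
\[
(z-z^{3})(z^{-2}+z^{-4})-(z^{5}+z^{7})(z^{-8}-z^{-6})=(z^{-3}-z)-(z^{-3}-z)=0.
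\]
Thus $XX^{T}=4I$, as required.

Let now $n=13$. The nonzero squares in $\mathbb{F}_{13}$ are $1,3,4,9,10,12$. We build $M$ as a direct sum of eight matrices, each belonging to a cubic graph. The nodes of these graphs carry labels from $\mathbb{F}_{13}$, and each node is either positive or negative. The matrix of such a graph has diagonal entry $1$ at a positive node and $-1$ at a negative node. It has entry $2\chi(x-y)$ for adjacent nodes labelled $x$ and $y$, and its other entries are zero.

The direct sum will be a splitting if the following conditions hold:
\begin{enumerate}
\item[(a)] the matrix of each graph squares to $13I$;
\item[(b)] each element of $\mathbb{F}_{13}$ labels exactly two positive and two negative nodes;
\item[(c)] the ends of every edge have distinct labels, and each pair of distinct labels occurs on exactly one edge.
\end{enumerate}
Indeed, it then suffices to index the positive nodes labelled $x$ by $(x,0)$ and $(x,2)$, and the negative ones by $(x,1)$ and $(x,3)$.

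The \emph{cube} $[x_{1},\ldots,x_{4}\mid y_{1},\ldots,y_{4}]$ has positive nodes $x_{i}$, negative nodes $y_{j}$, and edges $x_{i}y_{j}$ for $i\neq j$. The \emph{prism} $(x_{1},x_{2},x_{3}\mid y_{1},y_{2},y_{3})$ has a triangle of positive nodes $x_{i}$, a triangle of negative nodes $y_{i}$, and the three edges $x_{i}y_{i}$. We use two cubes and six prisms:
\[
[0,1,3,9\mid0,2,6,5],\qquad[0,12,10,4\mid0,11,7,8],
\]
\[
\begin{array}{lll}
(6,7,8\mid10,9,3),&(5,8,11\mid4,1,9),&(2,11,7\mid12,3,1),\\
(1,2,10\mid11,6,12),&(3,6,4\mid7,5,10),&(9,5,12\mid8,2,4).
\end{array}
\]
The second cube is $-1$ times the first. Each row of prisms consists of its first member multiplied by $1$, $3$ and $9$. These multipliers are squares, so it suffices to check (a) for the first cube and the first prism of each row.

The matrix of the first cube is
\[
\begin{pmatrix}
I&2W\\
2W^{T}&-I
\end{pmatrix},\qquad\text{where}\quad W=\begin{pmatrix}
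0&-1&-1&-1\\
1&0&-1&1\\
1&1&0&-1\\
1&-1&1&0
\end{pmatrix}.
\]
As $WW^{T}=3I$, it squares to $13I$.

The matrix of a prism has the form
\[
\begin{pmatrix}
I+2T&2E\\
2E&-I+2T^{\prime}
\end{pmatrix},
\]
where $T$ and $T^{\prime}$ are the signed adjacency matrices of the two triangles and $E$ is diagonal. The signs are as follows:
\[
\begin{array}{c|c|c|c}
&T_{12},T_{23},T_{13}&T_{12}^{\prime},T_{23}^{\prime},T_{13}^{\prime}&E_{11},E_{22},E_{33}\\\hline
(6,7,8\mid10,9,3)&+,+,-&+,-,-&+,-,-\\
(1,2,10\mid11,6,12)&+,-,+&-,-,+&+,+,-
\end{array}
\]
In both cases $T_{12}T_{23}T_{13}=-1$. Hence $T^{2}=2I-T$, and $S=I+2T$ satisfies $S^{2}=9I$. In both cases we also have $T^{\prime}=-ETE$, so the lower right block is $-ESE$. It follows that the matrix squares to $13I$, proving (a).

Condition (b) is read off from the list. Multiplication by $3$ permutes the eight graphs, so it suffices to check (c) at the labels $0,1,2,4,8$. The four nodes with each of these labels have the following neighbours:
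\[
\begin{array}{c|llll}
0&2,6,5&1,3,9&11,7,8&12,10,4\\
1&0,6,5&4,9,8&12,3,7&2,10,11\\
2&0,3,9&11,7,12&1,10,6&8,4,5\\
4&0,11,7&1,9,5&3,6,10&8,2,12\\
8&0,12,10&6,7,3&5,11,1&2,4,9
\end{array}
\]
Each row contains every other element of $\mathbb{F}_{13}$ exactly once. This proves (c) and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
By Theorem \ref{th2}, a core of order $d$ has a splitting. Write $u$ as a product of odd primes, and apply Theorem \ref{th1} with $v=q^{4}$ for each prime factor $q$ in turn. We obtain a core of order $du^{4}$ with a splitting. One more application, with $v=9$, gives a core of order $9du^{4}$. These cores yield the required graphs, and Corollary \ref{cor} follows from the case of equality in (\ref{NY}).
\end{proof}

\section{\label{FE}Further extensions}

Larger pieces can also be used with Mathon's original blocks, which come from an affine plane. The case $w=1$ of the next theorem is his construction \cite{Mat78}.

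\begin{theorem}
\label{th3}Let $q\equiv3\pmod4$ be a prime power, and let $C$ be a core of order $n=w(q+1)+1$. Suppose that $C$ is unfolded by a matrix $X$ with $t=(q+1)/2$ and $XX^{T}=wI$. Then there is a conference graph of order $nq^{2}$.
\end{theorem}

\begin{proof}
For $k=1,\ldots,q+1$, let $R_{k}$ be the $q^{2}\times q$ incidence matrix of the points of the affine plane $\mathbb{F}_{q}^{2}$ and the lines of its $k$th parallel class. Then $R_{k}^{T}R_{k}=qI$, and $R_{k}^{T}R_{l}=J$ for $k\neq l$.

Let $K$ be the $\pm1$ matrix with entries $K_{rs}=\delta_{rs}+\chi(r-s)$, where $\chi$ is the quadratic character of $\mathbb{F}_{q}$. It satisfies
\[
K\mathbf{j}=K^{T}\mathbf{j}=\mathbf{j},\qquad KK^{T}=K^{T}K=(q+1)I-J.
\]
Set
\[
\Theta=\sum_{k\leq t}R_{k}R_{k}^{T}-\sum_{k>t}R_{k}R_{k}^{T},\qquad Y=\sum_{i,j=1}^{t}X_{ij}\otimes R_{i}KR_{t+j}^{T},
\]
and let $D=I\otimes\Theta+Y+Y^{T}$. Two distinct points lie on exactly one line, and $X$ unfolds $C$. So $D$ is symmetric, with zero diagonal and entries $\pm1$ elsewhere.

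The space $\mathbb{R}^{q^{2}}$ is the orthogonal sum of the constants and the $q+1$ spaces $R_{k}(\mathbf{j}^{\perp})$. On $\mathbb{R}^{n}\otimes\mathbf{j}$, the matrix $D$ acts as $qC$. Identify each $R_{k}(\mathbf{j}^{\perp})$ with $\mathbf{j}^{\perp}\subset\mathbb{R}^{q}$ by the isometry $R_{k}/\sqrt{q}$. On the orthogonal complement of $\mathbb{R}^{n}\otimes\mathbf{j}$, the matrix $D$ then acts as
\[
q\begin{pmatrix}
I&X\otimes K_{0}\\
X^{T}\otimes K_{0}^{T}&-I
\end{pmatrix},
\]
where $K_{0}$ is the restriction of $K$ to $\mathbf{j}^{\perp}$. The square of this matrix is $q^{2}(1+w(q+1))I=nq^{2}I$. Hence $D^{2}=nq^{2}I-J$, and $D$ is a core.
\end{proof}

For example, take $q=7$ and $w=2$, and let $z$ be the cyclic shift of order $17$. The Paley core of order $17$ is unfolded by
\[
X=\begin{pmatrix}
z&z^{2}\\
-z^{3}&z^{4}
\end{pmatrix}\oplus\begin{pmatrix}
-z^{5}&-z^{6}\\
-z^{7}&z^{8}
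\end{pmatrix},
\]
and $XX^{T}=2I$. Thus \emph{there is a conference graph of order $833$.} In fact, every value of $w$ can be used once $q$ is large enough.

\begin{theorem}
\label{th4}For every $w\geq1$ there is $q_{0}$ with the following property. If $q\geq q_{0}$ and $p=w(q+1)+1$ are prime powers, and $q\equiv-1\pmod{2^{w+1}}$, then there is a conference graph of order $pq^{2}$.
\end{theorem}

\begin{proof}
We use the following theorem of Wilson \cite{Wil72}. Let $e$ and $r$ be fixed, let $p\equiv1\pmod e$ be a sufficiently large prime power, and let $H$ be the subgroup of index $e$ in $\mathbb{F}_{p}^{\ast}$. Given any cosets $H_{ij}$ of $H$, $1\leq i<j\leq r$, there are $s_{1},\ldots,s_{r}\in\mathbb{F}_{p}$ with $s_{j}-s_{i}\in H_{ij}$ for all $i<j$.

Define
\[
W_{1}=(1),\qquad W_{k+1}=\begin{pmatrix}
W_{k}&I\\
-I&W_{k}^{T}
\end{pmatrix},\qquad W=W_{w}\oplus(-W_{w}).
\]
Then $W$ is a $(0,\pm1)$-matrix of order $2^{w}$ with $WW^{T}=wI$. It has $e=2^{w}w$ nonzero entries, and half of them are positive.

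The subgroup $H$ of index $e$ in $\mathbb{F}_{p}^{\ast}$ has even order $(q+1)/2^{w}$, so $-1\in H$. Since $e$ is even, the quadratic character $\chi$ equals $1$ on half of the cosets of $H$ and $-1$ on the other half. Match the nonzero positions $(i,j)$ of $W$ bijectively with the cosets, so that $\chi=W_{ij}$ on the coset assigned to $(i,j)$. By Wilson's theorem, for large $p$ there are $x_{i},y_{j}\in\mathbb{F}_{p}$ such that $x_{i}-y_{j}$ lies in the assigned coset whenever $W_{ij}\neq0$.

For $d\in\mathbb{F}_{p}$, let $z^{d}$ denote the permutation matrix of translation by $d$. Let $X$ be the direct sum, over a set of representatives $h$ of $H/\{\pm1\}$, of the matrices
\[
\left(W_{ij}\,z^{h(x_{i}-y_{j})}\right)_{i,j}=\operatorname{diag}(z^{hx_{i}})\,(W\otimes I)\,\operatorname{diag}(z^{-hy_{j}}).
\]
Then $XX^{T}=wI$, and $X$ has $2^{w}|H|/2=(q+1)/2$ block rows. The elements $\pm h(x_{i}-y_{j})$ with $W_{ij}\neq0$ run through $\mathbb{F}_{p}^{\ast}$ once each, and $\chi$ takes the value $W_{ij}$ at them. Hence $X$ unfolds the Paley core of order $p$, and Theorem \ref{th3} applies.
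\end{proof}

Like Mathon's theorem, Theorem \ref{th4} needs two related prime powers. Unlike Theorem \ref{mth}, it is therefore not known to give infinitely many orders.

The existence problem for conference graphs remains open in general. All the constructions above multiply an order by a square, so they cannot reach $145$, which is now the smallest admissible order without a construction known to us. This suggests the following intermediate goal.

\begin{problem}
Let $d$ be admissible. Is there always an $m$ such that a conference graph of order $dm^{2}$ exists?
\end{problem}

By Theorem \ref{th1}, each further splitting gives an infinite family of conference graphs. Splittings of cores of orders $29$, $37$ and $41$ would settle the orders $261$, $333$ and $369$, and each of these is a finite question.

\begin{problem}
For which $n$ does some core of order $n$ have a splitting? Is this the case for infinitely many primes $n$?
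\end{problem}

\begin{thebibliography}{99}

\bibitem{Bel50}V. Belevitch, Theory of $2n$-terminal networks with applications to conference telephony, \emph{Electrical Communication} \textbf{27} (1950), 231--244.

\bibitem{BrVM22}A.E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{Che97}Y.Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} \textbf{3} (1997), 234--256.

\bibitem{Gri21}O. Gritsenko, On strongly regular graph with parameters $(65;32;15;16)$, preprint, 2021.

\bibitem{vLSe66}J.H. van Lint and J.J. Seidel, Equilateral point sets in elliptic geometry, \emph{Indag. Math.} \textbf{28} (1966), 335--348.

\bibitem{Mat78}R. Mathon, Symmetric conference matrices of order $pq^{2}+1$, \emph{Canad. J. Math.} \textbf{30} (1978), 321--331.

\bibitem{NiYu13}V. Nikiforov and X. Yuan, Maximum norms of graphs and matrices, and their complements, \emph{Linear Algebra Appl.} \textbf{439} (2013), 1538--1549.

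\bibitem{Pal33}R.E.A.C. Paley, On orthogonal matrices, \emph{J. Math. Phys.} \textbf{12} (1933), 311--320.

\bibitem{Pol10}J. Polhill, Paley partial difference sets in groups of order $n^{4}$ and $9n^{4}$ for any odd $n>1$, \emph{J. Combin. Theory Ser. A} \textbf{117} (2010), 1027--1036.

\bibitem{SeWh88}J. Seberry and A.L. Whiteman, New Hadamard matrices and conference matrices obtained via Mathon's construction, \emph{Graphs Combin.} \textbf{4} (1988), 355--377.

\bibitem{Tur71}R.J. Turyn, On $C$-matrices of arbitrary powers, \emph{Canad. J. Math.} \textbf{23} (1971), 531--535.

\bibitem{Tur84}R.J. Turyn, A special class of Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} \textbf{36} (1984), 111--115.

\bibitem{Ver26}H. Verma, A symmetric conference matrix of order 86, arXiv:2610.08893, 2026.

\bibitem{Wil72}R.M. Wilson, Cyclotomy and difference families in elementary abelian groups, \emph{J. Number Theory} \textbf{4} (1972), 17--47.

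\bibitem{WiXi97}R.M. Wilson and Q. Xiang, Constructions of Hadamard difference sets, \emph{J. Combin. Theory Ser. A} \textbf{77} (1997), 148--160.

\bibitem{Xia92}M.-Y. Xia, Some infinite classes of special Williamson matrices and difference sets, \emph{J. Combin. Theory Ser. A} \textbf{61} (1992), 230--242.

\bibitem{ZhGu07}B. Zhou and I. Gutman, Nordhaus--Gaddum-type relations for the energy and Laplacian energy of graphs, \emph{Bull. Acad. Serbe Sci. Arts, Cl. Sci. Math. Natur.} \textbf{134} (2007), 1--11.

\end{thebibliography}

\end{document}
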